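\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Factoriality of Noncommutative Regular Local Rings]
{Noncommutative Regular Local Rings Need Not Be Factorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\mcal}{\mathcal}
\newcommand{\mfrak}{\mathfrak}
\newcommand{\mrm}{\mathrm}
\newcommand{\mbb}{\mathbb}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

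\begin{abstract}
A noetherian local ring is called factorial if each of its reflexive
two-sided ideals is generated by a normal element. We show that the
Auslander-Buchsbaum factoriality theorem does not extend to
noncommutative rings. For every $d \geq 4$ there is a complete
noetherian local domain of global dimension $d$ which is a maximal
order with infinite divisor class group. In global dimension at most
$3$ we prove factoriality, under a finiteness hypothesis that holds
for all completions of noetherian connected graded algebras.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A commutative noetherian local ring of finite global dimension is a
domain, it is integrally closed, and it is factorial. The last
assertion is the theorem of Auslander and Buchsbaum \cite{AB}. It is
the reason why Weil divisors and Cartier divisors agree on a regular
scheme.

Each of the three assertions becomes a problem when commutativity is
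dropped. The first was taken up by Ramras \cite{Ra}, and Snider
\cite{Sn} proved that a noetherian local ring of global dimension $3$
is a domain. For the second, ``integrally closed'' is read as
``maximal order''. Positive answers were given by Stafford \cite{St}
for Auslander regular Cohen-Macaulay rings, and by Stafford and Zhang
\cite{SZ1} for PI rings. Noncommutative unique factorization was
introduced by Chatters and Jordan \cite{Ch}, \cite{CJ}. Its relation
to finite global dimension has been studied for particular classes of
rings, among them PI algebras \cite{BH} and Iwasawa algebras
\cite{AWZ}.

This paper is about the third problem, whose formulation needs a
little care. One cannot expect every nonzero prime ideal to contain a
nonzero normal element, since by \cite{AWZ} some regular Iwasawa
algebras have no normal elements besides $0$ and the units. The
statement that has a chance is about divisors:

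\begin{quote}
Let $R$ be a left and right noetherian local ring of finite global
dimension. Is every reflexive ideal of $R$ generated by a normal
element?
\end{quote}

For a maximal order this asks whether the divisor class group
$\opn{Cl}(R)$ vanishes. In the commutative case one takes the
determinant of a finite free resolution of the ideal. The resolution
is still available in general. Our main result says that the
conclusion is nevertheless false.

\begin{thm} \label{thmA}
Let $\kk_0$ be a field that is not algebraic over a finite field, and
let $\kk = \kk_0(\rho)$ be a rational function field. For every
$d \geq 4$ there is a complete, left and right noetherian, local
$\kk$-algebra $R$, with residue field $\kk$ and global dimension $d$,
such that:
\begin{enumerate}
\item $R$ is a domain and a maximal order.
\item $R$ has a reflexive, completely prime ideal $\mfrak{p}$ which is
principal neither as a left ideal nor as a right ideal.
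\item The class of $\mfrak{p}$ has infinite order in $\opn{Cl}(R)$.
\end{enumerate}
\end{thm}

This is Theorem \ref{thm-main} in the body of the paper. The ring $R$
is the completion of a noetherian connected graded algebra. The second
result, proved as Theorem \ref{thm-three} and Corollary
\ref{cor-three}, shows that among such completions the bound
$d \geq 4$ cannot be improved.

\begin{thm} \label{thmB}
Let $R$ be a left and right noetherian local algebra over a field
$\kk$, with residue field $\kk$ and global dimension at most $3$.
Assume that $\opn{Ext}^3_R(\kk, R)$ and
$\opn{Ext}^3_{R^{\op}}(\kk, R)$ are finite dimensional. Then every
reflexive ideal of $R$ is generated by a normal element. The
assumption is automatic if $R$ is the completion of a noetherian
connected graded algebra.
\end{thm}

Here is the idea behind Theorem \ref{thmA}. The quadric cone
$\kk[x, y, sx, sy]$ is singular, and its class group is $\mbb{Z}$. It
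is the ring of global sections of a sheaf of polynomial rings on the
projective line with coordinate $s$. We twist the multiplication by a
birational automorphism which moves the line, and which modifies the
lattice spanned by $x$ and $y$ at two points with infinite orbits. The
modification lowers by one the degree of the line bundle of quadratic
relations, and this is exactly what makes the global dimension finite.
The fiber over the fixed point $s = \infty$ is unaffected, and it
remains a non-principal divisor.

The closest earlier work is that of Rogalski and Sierra \cite{RS}.
They discovered that birational twists of this kind can be noetherian
of global dimension $4$, and they showed that their algebras are not
Artin-Schelter Gorenstein and violate the Auslander-Buchsbaum depth
formula. Our algebra is modeled on theirs, and Theorems
\ref{thm-gldim} and \ref{thm-noeth} are counterparts of their results.
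We prove them directly, using lattices on a curve, because the same
description is needed to control two-sided ideals. The use of a
transcendental parameter to force transversality goes back to
\cite{Ro} and \cite{RS}, and the passage from sheaves to global
sections is the ampleness argument of \cite{AV} and \cite{VdB}. What
is new, to the best of our knowledge, is the analysis of the ideals
and the resulting answer to the question above. The last step in the
proof of Theorem \ref{thmB} adapts an argument of Auslander and
Goldman \cite{AG}. For orders over three dimensional commutative rings
compare \cite[Section 8]{CI}.

Two cases are not decided here. Our examples are not Artin-Schelter
Gorenstein (Remark \ref{rem-gor}), so they do not settle the question
for Artin-Schelter regular algebras. Also we do not know whether the
finiteness assumption in Theorem \ref{thmB} can be removed.

The paper is organized as follows. Section 1 fixes the terminology. In
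Section 2 we define the algebra and the lattices attached to it. Its
global dimension is computed in Section 3. Section 4 treats right
ideals and then two-sided ideals. These results are combined in
Section 5 to prove Theorem \ref{thmA}. Section 6 contains the proof of
Theorem \ref{thmB}, and Section 7 gives an example and two remarks.

\section{Reflexive Ideals and Class Groups}

All rings are algebras over a field $\kk$. ``Noetherian'' means left
and right noetherian, and ``ideal'' means two-sided ideal.

\begin{dfn}
A {\em regular local algebra of dimension $d$} is a noetherian algebra
$R$ of global dimension $d < \infty$, whose Jacobson radical
$\mfrak{m}$ satisfies $R / \mfrak{m} = \kk$.
\end{dfn}

Finitely generated modules over a noetherian local algebra have
minimal free resolutions. So finitely generated projective modules are
free, and a nonzero finitely generated left module $M$ has
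\[ \opn{pd} M = \sup \{ i \mid \opn{Tor}^R_i(\kk, M) \neq 0 \} . \]
In particular the global dimension equals $\opn{pd} \kk$, on either
side.

\begin{dfn}
A {\em reflexive ideal} is a nonzero ideal that is reflexive as a left
module and as a right module. An element $z$ is {\em normal} if
$zR = Rz$. The ring $R$ is {\em factorial} if every reflexive ideal is
generated by a normal element.
\end{dfn}

Let $R$ be a noetherian domain with division ring of fractions $Q$. It
is a {\em maximal order} if for every nonzero ideal $\mfrak{a}$ and
every $q \in Q$, either of the inclusions
$q \mfrak{a} \subset \mfrak{a}$ and $\mfrak{a} q \subset \mfrak{a}$
implies $q \in R$. In this case the reflexive fractional ideals form
an abelian group, the product of $\mfrak{a}$ and $\mfrak{b}$ being the
double dual $(\mfrak{a} \mfrak{b})^{**}$. See \cite[Section 5.1]{MR}.
The {\em divisor class group} $\opn{Cl}(R)$ is the quotient of this
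group by the subgroup of fractional ideals $zR = Rz$, where
$z \in Q^{\times}$.

\begin{lem} \label{lem-refl}
Let $R$ be a noetherian domain, and let $s \in Q^{\times}$ satisfy
$sR = Rs$. Then $R \cap s^{-1} R$ is a reflexive ideal.
\end{lem}

\begin{proof}
The set $L := R \cap s^{-1} R = R \cap R s^{-1}$ is a nonzero ideal.
Its dual as a right module is $L^* = \{ q \in Q \mid qL \subset R \}$,
and $L^{**} = \{ q \in Q \mid L^* q \subset R \}$. Since $1$ and $s$
lie in $L^*$ we get $L^{**} = L$. The other side is the same.
\end{proof}

The {\em completion} of a connected graded algebra
$A = \bigoplus_{n \geq 0} A_n$ is the local algebra
$\widehat{A} := \prod_{n \geq 0} A_n$.

\begin{lem} \label{lem-compl}
Let $A$ be a noetherian connected graded algebra. Then $\widehat{A}$
is noetherian, and it has the same global dimension as $A$. If
$\opn{Ext}^i_A(\kk, A)$ is finite dimensional then so is
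$\opn{Ext}^i_{\widehat{A}}(\kk, \widehat{A})$.
\end{lem}

\begin{proof}
The ring $\widehat{A}$ is complete for a filtration whose graded ring
is $A$, so it is noetherian. Replacing a graded module by the product
of its homogeneous components is an exact operation. It turns the
minimal graded free resolution of $\kk$ into a minimal free resolution
over $\widehat{A}$, and it commutes with dualizing finitely generated
free modules. Both remaining assertions follow.
\end{proof}

\section{Lattices on the Projective Line}

In Sections 2--5 we fix a field $\kk_0$ that is not algebraic over a
finite field, and $\kk$ is a rational function field in one variable
over $\kk_0$. Let $s$ be another variable.

\begin{dfn}
A triple $(\theta, v, \rho)$ is {\em admissible} if:
\begin{enumerate}
\item[(i)] $\theta \in \kk_0^{\times}$ is not a root of unity.
\item[(ii)] $v \in \kk_0(s)$ is a rational function of degree $1$. Its
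zero and its pole lie in $\kk_0^{\times}$, and their ratio is not an
integer power of $\theta$.
\item[(iii)] $\kk = \kk_0(\rho)$.
\end{enumerate}
\end{dfn}

Such triples exist. Indeed, choose $\lambda \in \kk_0^{\times}$ that is
not a root of unity, and take $\theta := \lambda^2$ and
$v := (s - 1) / (s - \lambda)$.

Fix an admissible triple. Let $F := \kk(s)$, let
$S = \bigoplus S_n := F[x, y]$ be the polynomial ring graded by degree
in $x$ and $y$, and let $K$ be its field of fractions. Define a
$\kk$-algebra automorphism $\phi$ of $S$, and hence of $K$, by
\[ \phi(s) := \theta s, \qquad \phi(x) := y, \qquad
\phi(y) := v x + \rho y . \]
For $n \in \mbb{Z}$ put $x_n := \phi^n(x)$ and $v_n := \phi^n(v)$. Then
$x_n, x_{n+1}$ is an $F$-basis of $S_1$, and
\begin{equation} \label{eqn-rec}
x_{n+2} = v_n x_n + \rho x_{n+1} .
\end{equation}

\begin{dfn} \label{dfn-A}
Let $K[t; \phi]$ be the skew polynomial ring in which
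$t f = \phi(f) t$. We denote by $A = A(\theta, v, \rho)$ its
$\kk$-subalgebra generated by the four elements
\[ xt, \quad yt, \quad sxt, \quad syt . \]
\end{dfn}

The algebra $A$ is a connected graded domain. If $V_n$ denotes the
$\kk$-span of $x_n$, $x_{n+1}$, $s x_n$ and $s x_{n+1}$, then
$V_n = \phi^n(V_0)$ and $A_n = V_0 V_1 \cdots V_{n-1} t^n$.

The next lemma lets us work on one side only.

\begin{lem} \label{lem-op}
There is an isomorphism of graded algebras
\[ A(\theta, v, \rho)^{\op} \cong A(\theta^{-1}, v_{-1}, -\rho) , \]
and the triple on the right is admissible.
\end{lem}

\begin{proof}
Admissibility is clear. Let $u := y / x$, $L := F(u)$ and $T := xt$.
Then $\phi(u) = \rho + v / u$, and $T g = \phi(g) T$ for $g \in L$. So
$A$ is the subalgebra of $L[T; \phi]$ generated by $E T$, where $E$ is
the span of $1, u, s, su$.

The rule $g T^n \mapsto T^n g$ identifies $L[T; \phi]^{\op}$ with
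$L[T; \phi^{-1}]$, and takes $ET$ to $\phi^{-1}(E) T$. Now apply the
automorphism that acts as $\phi$ on $L$ and fixes $T$. This shows that
$A^{\op}$ is isomorphic to the subalgebra of $L[T; \phi^{-1}]$
generated by $ET$. Finally the element $u' := u - \rho$ satisfies
$\phi^{-1}(u') = -\rho + v_{-1} / u'$, and $E$ is spanned by
$1, u', s, su'$.
\end{proof}

Let $X := \mbb{P}^1_{\kk}$, with function field $F$ and structure
sheaf $\OO$. A finite dimensional $\kk$-subspace $E \subset S$
generates a coherent subsheaf $\OO E$ of the constant sheaf $S$. Such
subsheaves can be multiplied. We write $\mcal{F}(l)$ for the subsheaf
$\mcal{F} \cdot \OO(l \infty)$. Thus $\OO + \OO s = \OO(1)$. Define
\[ \cL_n := \OO x_n \oplus \OO x_{n+1} \cong \OO^2 \]
and, for $i \leq j$,
\[ \cA_{i,j} := \OO V_i \cdots V_{j-1}
= (\cL_i \cdots \cL_{j-1})(j - i) . \]
Here $\cA_{i,i} = \OO$. We abbreviate $\cA_n := \cA_{0,n}$. The
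automorphism $\phi$ induces an automorphism of $X$ fixing $0$ and
$\infty$, and it carries $\cA_{i,j}(l)$ to $\cA_{i+1,j+1}(l)$. Since
$\cA_{i,j}$ is a quotient of a direct sum of copies of $\OO(j - i)$,
we have
\begin{equation} \label{eqn-H1}
\HH^1(X, \cA_{i,j}(l)) = 0 \quad \text{for all } l \geq -1 .
\end{equation}

\begin{dfn}
The zero and the pole of $v_m$ are called the {\em special points of
level $m$}.
\end{dfn}

By admissibility the special points of all the levels $m \in \mbb{Z}$
are distinct, and their coordinates lie in $\kk_0^{\times}$. Equation
(\ref{eqn-rec}) gives
\begin{equation} \label{eqn-step}
\cL_{n+1} = \OO x_{n+1} \oplus \OO v_n x_n .
\end{equation}
So $\cL_n$ and $\cL_{n+1}$ have the same stalks, except at the two
special points of level $n$.

For a closed point $p \in X$ let $\pi$ be a uniformizer of $\OO_p$,
and let $\opn{ord}$ be the valuation. If $\cL_i, \ldots, \cL_{j-1}$
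have a common stalk at $p$, then the stalk of their product consists
of the forms whose coefficients, in a basis of that stalk, lie in
$\OO_p$. Divisibility questions at such a point are settled by Gauss's
lemma.

Now suppose $p$ is special of level $m$. Define
\[ (\xi, \eta, c) :=
\begin{cases}
(x_{m+1}, x_m, 1) & \text{if $p$ is the zero of $v_m$}, \\
(x_m, x_{m+1}, \pi^{-1}) & \text{if $p$ is the pole of $v_m$}.
\end{cases} \]
For a form $h = \sum_r h_r \xi^{n-r} \eta^r \in S_n$ put
\[ \nu(h) := \min_r \opn{ord}(h_r), \qquad
\nu'(h) := \min_r \, (\opn{ord}(h_r) - r) . \]
These are the Gauss valuations for the bases $(\xi, \eta)$ and
$(\xi, \pi \eta)$, so both are additive on products.

\begin{lem} \label{lem-stalk}
Let $p$ be a special point of level $m$. Suppose that $a$ of the
indices $i, \ldots, j - 1$ are $\leq m$, and $b$ of them are $> m$.
Then
\[ (\cA_{i,j})_p = (\cL_i \cdots \cL_{j-1})_p =
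c^b \cdot \{ h \in S_{a+b} \mid
\nu(h) \geq 0 \text{ and } \nu'(h) \geq -a \} . \]
\end{lem}

\begin{proof}
The first equality holds because $p \neq \infty$. By (\ref{eqn-step})
the stalk of $\cL_n$ has basis $(\xi, \eta)$ for $n \leq m$, and basis
$(c \xi, c \pi \eta)$ for $n > m$. So the product has the basis
\[ c^b \pi^{\max(0, r - a)} \xi^{a+b-r} \eta^r, \qquad
0 \leq r \leq a + b . \qedhere \]
\end{proof}

We call $(a, b)$ the {\em type} of this stalk. The transcendence of
$\rho$ enters only in the following lemma.

\begin{lem} \label{lem-trans}
Let $G \in S_e$ be a nonzero form. Then $\nu(G) = 0$ and
$\nu'(G) = -e$ at all but finitely many of the special points of
level $\geq 0$.
\end{lem}

\begin{proof}
Multiplying $G$ by an element of $F^{\times}$ affects only finitely
many points, so we may assume $G \in \kk_0[\rho, s, x, y]$. Let
$\delta$ be the degree of $G$ in $\rho$. Consider a special point $p$
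of level $m \geq 1$, and denote evaluation of $s$ at $p$ by a bar.
Then $\bar{G} \in \kk_0[\rho, x, y]$ has degree $\leq \delta$ in
$\rho$. After discarding finitely many points we have
$\bar{G} \neq 0$.

The sheaves $\cL_0$ and $\cL_m$ have the same stalk at $p$. Hence
$G = \sum_r g_r \xi^{e-r} \eta^r$ with $g_r \in \OO_p$. It suffices to
show that $g_e$ is a unit when $m$ is large. If it is not a unit then
$\bar{\xi}$ divides $\bar{G}$ in $\kk[x, y]$.

Write $x_n = a_n x + b_n y$ for $n \geq 0$. By (\ref{eqn-rec}), $a_n$
and $b_n$ are polynomials with integer coefficients in
$\rho, v_0, \ldots, v_{n-2}$. For $n \geq 1$ the polynomial $b_n$ is
monic of degree $n - 1$ in $\rho$. Moreover
\[ a_m b_{m+1} - a_{m+1} b_m = (-1)^m v_0 \cdots v_{m-1} . \]
The values of $v_0, \ldots, v_{m-1}$ at $p$ lie in $\kk_0^{\times}$.
Therefore $\bar{\xi}$, which is $\bar{x}_m$ or $\bar{x}_{m+1}$, is a
linear form whose two coefficients are coprime elements of
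$\kk_0[\rho]$, and its degree in $\rho$ is at least $m - 1$. If it
divides $\bar{G}$ in $\kk[x, y]$, then by Gauss's lemma it does so in
$\kk_0[\rho, x, y]$. This forces $m - 1 \leq \delta$.
\end{proof}

\section{The Global Dimension}

Let $p_0$ be the zero of $v$, and let $w := s - s(p_0)$. We set
$\cA_{2,1} := 0$.

\begin{lem} \label{lem-koszul}
For every $n \geq 1$ the sequence
\[ 0 \to \cA_{2,n}(1) \xrightarrow{\alpha} \cA_{1,n}(1)^{\oplus 2}
\xrightarrow{\beta} \cA_{0,n} \to 0 \]
is exact, where $\alpha(f) := (w y f, -w x f)$ and
$\beta(g, h) := x g + y h$.
\end{lem}

\begin{proof}
The map $\beta$ is surjective since
$\cA_{0,n} = \cL_0 \cdot \cA_{1,n}(1)$, and it is bijective for
$n = 1$. Let $n \geq 2$ and put $\mcal{N} := \cL_2 \cdots \cL_{n-1}$.
The kernel of $\beta$ consists of the pairs $(y f, -x f)$, where
$f \in S_{n-2}$ satisfies $f \cL_0 \subset (\cL_1 \mcal{N})(n)$. Because
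\[ w \cdot \cA_{2,n}(1) = \mcal{N}(n) \cdot \OO(-p_0) , \]
we have to prove that at every closed point $p$
\begin{equation} \label{eqn-colon}
\{ f \in S_{n-2} \mid f (\cL_0)_p \subset (\cL_1 \mcal{N})_p \} =
\begin{cases}
\pi \mcal{N}_p & \text{if } p = p_0, \\
\mcal{N}_p & \text{otherwise}.
\end{cases}
\end{equation}

If $p$ is not a special point of level $\geq 0$, then all the lattices
involved have the same stalk, and (\ref{eqn-colon}) is Gauss's lemma.

Suppose $p$ has level $\geq 1$. Then $(\cL_0)_p = (\cL_1)_p$ has basis
$(\xi, \eta)$, so the left side of (\ref{eqn-colon}) contains
$\mcal{N}_p$. If $\mcal{N}_p$ has type $(a, b)$ then
$(\cL_1 \mcal{N})_p$ has type $(a + 1, b)$. Since $\nu(\eta) = 0$ and
$\nu'(\eta) = -1$, Lemma \ref{lem-stalk} shows that
$f \eta \in (\cL_1 \mcal{N})_p$ implies $f \in \mcal{N}_p$.

Finally suppose $p$ has level $0$. The stalks of
$\cL_1, \ldots, \cL_{n-1}$ all have basis
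$(\xi', \eta') := (c \xi, c \pi \eta)$, whereas the stalk of $\cL_0$
has basis $(c^{-1} \xi', (c \pi)^{-1} \eta')$. So the left side of
(\ref{eqn-colon}) is $c \pi \mcal{N}_p$. Now $c \pi = \pi$ at the zero
of $v$, and $c \pi = 1$ at its pole.
\end{proof}

For $l \in \mbb{Z}$ define the graded right $A$-module
\[ M^l := \bigoplus_{n \geq 0} \HH^0(X, \cA_n(l)) \, t^n
\subset K[t; \phi] . \]
For a graded module $M$ we write $M \langle i \rangle$ for the same
module with all degrees raised by $i$.

\begin{thm} \label{thm-gldim}
\begin{enumerate}
\item $A = M^0$. More generally
$\HH^0(X, \cA_{i,j}) = V_i \cdots V_{j-1}$.
\item The algebra $A$ has global dimension $4$.
\end{enumerate}
\end{thm}

\begin{proof}
The degree $n$ component of $t^i M^l$ is $\HH^0(X, \cA_{i,n}(l)) t^n$.
Twist the sequence of Lemma \ref{lem-koszul} by $l \in \{ -1, 0 \}$
and take global sections. By (\ref{eqn-H1}) we obtain exact sequences
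\begin{gather}
0 \to M^0 \langle 2 \rangle \to M^0 \langle 1 \rangle^{\oplus 2}
\to M^{-1} \to 0 , \label{eqn-s1} \\
0 \to M^1 \langle 2 \rangle \to M^1 \langle 1 \rangle^{\oplus 2}
\to M^0_{\geq 1} \to 0 . \label{eqn-s2}
\end{gather}
For the first one we also used $\HH^0(X, \OO(-1)) = 0$. In the same
way the Euler sequences
$0 \to \cA_n(-1) \to \cA_n^{\oplus 2} \to \cA_n(1) \to 0$ yield
\begin{equation} \label{eqn-s3}
0 \to M^{-1} \to (M^0)^{\oplus 2} \to M^1 \to 0 .
\end{equation}
All the maps are left multiplications by matrices over
$K[t, t^{-1}; \phi]$, so they are right $A$-linear.

\medskip \noindent
(1) The surjections in (\ref{eqn-s2}) and (\ref{eqn-s3}) say that
$M^0_{\geq 1} = xt M^1 + yt M^1$ and $M^1 = M^0 + s M^0$. Thus
$M^0_{\geq 1} = A_1 M^0$, and $M^0 = A$ by induction on the degree.
For the general statement apply $\phi^i$.

\medskip \noindent
(2) By part (1), the sequence (\ref{eqn-s1}) is a minimal free
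resolution. So $\opn{pd} M^{-1} = 1$ and
$\opn{Tor}_1^A(M^{-1}, \kk) = \kk \langle 2 \rangle$. From
(\ref{eqn-s3}) we get $\opn{pd} M^1 = 2$ and
$\opn{Tor}_2^A(M^1, \kk) = \kk \langle 2 \rangle$. Then
(\ref{eqn-s2}) shows that $\opn{pd} A_{\geq 1} \leq 3$, and that
$\opn{Tor}_3^A(A_{\geq 1}, \kk)$ is the kernel of a graded map
$\kk \langle 4 \rangle \to \kk \langle 3 \rangle^{\oplus 2}$. This
kernel is nonzero, so $\opn{pd} \kk = 4$.
\end{proof}

\section{Right Ideals and Two-Sided Ideals}

\begin{dfn}
Let $N \geq 0$ and $r \geq 1$. A {\em submodule} of
$\cA_{N, \bullet}^{\oplus r}$ is a sequence of coherent subsheaves
$\mcal{M}_n \subset \cA_{N,n}^{\oplus r}$, for $n \geq N$, such that
$\mcal{M}_n V_n \subset \mcal{M}_{n+1}$. It is {\em stable} if
$\mcal{M}_n V_n = \mcal{M}_{n+1}$ for $n \gg 0$.
\end{dfn}

Let $\cI$ be a nonzero submodule of $\cA_{0, \bullet}$. The generic
fibers of the sheaves $\cI_n$ form a nonzero graded ideal of
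$S = F[x, y]$. Hence there is a form $G \in S_e$, unique up to
$F^{\times}$, such that the generic fiber of $\cI_n$ is $G S_{n-e}$
for $n \gg 0$. We call $G$ the {\em generic divisor} of $\cI$.

\begin{prop} \label{prop-stable}
\begin{enumerate}
\item Let $\cI$ be a nonzero submodule of $\cA_{0, \bullet}$, with
generic divisor $G \in S_e$. There are an integer $N \geq e$ and a
finite set $Z$ of closed points, such that $\cI_n = G \cA_{e,n}$ on
$X - Z$ for all $n \geq N$.
\item Every submodule of every $\cA_{N, \bullet}^{\oplus r}$ is
stable.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose $N \geq e$ such that $\cI_n$ has generic fiber $G S_{n-e}$
for all $n \geq N$. Let $Z$ consist of the following points:
\begin{enumerate}
\item[(a)] the point $\infty$, and the special points of levels
$0, \ldots, N$;
\item[(b)] the points at which $\cI_N$ and $G \cA_{e,N}$ differ;
\item[(c)] the points at which the coefficients of $G$, in the basis
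$(x, y)$, have minimal valuation different from $0$;
\item[(d)] the special points of level $\geq 0$ at which the
conclusion of Lemma \ref{lem-trans} fails.
\end{enumerate}
This is a finite set. Take $p \notin Z$ and $n \geq N$. By (b) we have
\[ G (\cA_{e,n})_p \subset (\cI_n)_p \subset
(\cA_n)_p \cap G S_{n-e} . \]
So it remains to show that if $f \in S_{n-e}$ and $G f \in (\cA_n)_p$,
then $f \in (\cA_{e,n})_p$.

If $\cL_0, \ldots, \cL_{n-1}$ have a common stalk at $p$, this follows
from (c) and Gauss's lemma. Otherwise $p$ is special of some level
$m > N \geq e$. If $(\cA_n)_p$ has type $(a, b)$ then $(\cA_{e,n})_p$
has type $(a - e, b)$. By (d) we know that $\nu(G) = 0$ and
$\nu'(G) = -e$. Now use Lemma \ref{lem-stalk}.

\medskip \noindent
(2) First consider a nonzero submodule $\cI$ of $\cA_{0, \bullet}$.
With $N$ and $Z$ as in part (1), the equality $\cI_n V_n = \cI_{n+1}$
holds on $X - Z$ for all $n \geq N$. Let $p \in Z$. There is some
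$n_0 \geq 0$ such that the $\OO_p$-module $W := \OO_p V_n$ is the same
for all $n \geq n_0$. Then $\bigoplus_{n \geq n_0} (\cA_n)_p$ is a
finitely generated graded module over the commutative noetherian ring
$\bigoplus_{j \geq 0} W^j$, and $\bigoplus_{n \geq n_0} (\cI_n)_p$ is
a graded submodule of it. So the equality holds at $p$ for $n \gg 0$.
As $Z$ is finite, $\cI$ is stable.

Applying a power of $\phi$ settles the case $r = 1$ for every $N$. For
$r > 1$ we use induction. A submodule is stable if its intersection
with the first summand and its projection to the remaining summands
are both stable.
\end{proof}

A graded right ideal $I = \bigoplus I_n t^n$ of $A$ determines the
submodule $\cI_n := \OO I_n$ of $\cA_{0, \bullet}$.

\begin{thm} \label{thm-noeth}
The algebra $A$ is noetherian.
\end{thm}

\begin{proof}
By Lemma \ref{lem-op} it is enough to treat right ideals, and since
$A$ is $\mbb{N}$-graded it is enough to treat graded ones. Let $I$ be
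a nonzero graded right ideal. By Proposition \ref{prop-stable}(2)
there is $N$ such that the multiplication maps
\[ I_N \otimes_{\kk} \cA_{N,n} \to \cI_n \]
are surjective for all $n \geq N$. Their kernels $\mcal{K}_n$ form a
submodule of $I_N \otimes_{\kk} \cA_{N, \bullet}$, which is stable
too. So there is $N'$ such that for $n \geq N'$ the sheaf
$\mcal{K}_n$ is a quotient of a direct sum of copies of
$\mcal{K}_{N'}(n - N')$. Hence $\HH^1(X, \mcal{K}_n) = 0$ for
$n \gg 0$. For such $n$, Theorem \ref{thm-gldim}(1) gives
\[ I_N V_N \cdots V_{n-1} = \HH^0(X, \cI_n) \supset I_n . \]
Thus $I$ is finitely generated.
\end{proof}

We turn to two-sided ideals.

\begin{lem} \label{lem-inv}
If $G \in S_e$ is nonzero and $\phi(G) \in F G$, then $e = 0$.
\end{lem}

\begin{proof}
Let $D_n$ be the divisor on $X$ whose multiplicity at $p$ is the
minimal valuation at $p$ of the coefficients of $G$ in the basis
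$(x_n, x_{n+1})$. Any other basis of $(\cL_n)_p$ gives the same
number. The automorphism $\phi$ takes $(x_n, x_{n+1})$ to
$(x_{n+1}, x_{n+2})$, and it multiplies $G$ by a rational function.
Hence $\deg D_{n+1} = \deg D_n$.

On the other hand $D_m$ and $D_{m+1}$ can differ only at the two
special points of level $m$. At such a point their multiplicities are
$\nu(G)$ and $\nu'(G) - e \opn{ord}(c)$ respectively. Take $m \gg 0$.
By Lemma \ref{lem-trans}, these two numbers are $0$ and $-e$ at the
zero of $v_m$, and both are $0$ at its pole. So
$\deg D_{m+1} = \deg D_m - e$.
\end{proof}

\begin{prop} \label{prop-ideals}
Let $I = \bigoplus I_n t^n$ be a nonzero graded ideal of $A$.
\begin{enumerate}
\item For $n \gg 0$ one has $\cI_n = \cA_n$ on $X - \{ 0, \infty \}$.
\item If $I = zA$ for a homogeneous element $z$, then $I = A$.
\item Let $q = f t^d$, with $f \in K$ and $d \in \mbb{Z}$. If
$q I \subset I$ then $q \in A$.
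\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $G \in S_e$ be the generic divisor of $\cI$. Because $I$ is a
left ideal,
\begin{equation} \label{eqn-left}
V_0 \cdots V_{j-1} \, \phi^j(I_n) \subset I_{n+j}
\quad \text{for all } j, n \geq 0 .
\end{equation}
Taking $j = 1$ and $n \gg 0$ we get
$\phi(G) S_{n+1-e} \subset G S_{n+1-e}$, so $\phi(G) \in FG$. By Lemma
\ref{lem-inv} we may take $G = 1$. Then Proposition
\ref{prop-stable}(1) says that $\cI_n = \cA_n$ off a finite set $Z$,
for all $n \geq N$.

Let $p \in Z - \{ 0, \infty \}$. Its orbit under $s \mapsto \theta s$
is infinite, since $\theta$ is not a root of unity. So there is
$j \geq 0$ such that $\OO \phi^j(I_n)$ and $\cA_{j,n+j}$ have the same
stalk at $p$, for all $n \geq N$. By (\ref{eqn-left}) we get
$(\cI_{n+j})_p = (\cA_{n+j})_p$. There are only finitely many such
points $p$.

\medskip \noindent
(2) If $z = g t^e$ then the generic divisor of $\cI$ is $g \in S_e$.
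We have just seen that $e = 0$, so $z \in \kk^{\times}$.

\medskip \noindent
(3) We may assume $f \neq 0$. The hypothesis says that
$f \phi^d(I_n) \subset I_{n+d}$. By part (1), $f S_n \subset S_{n+d}$
for $n \gg 0$. Therefore $d \geq 0$ and $f \in S_d$. In view of
Theorem \ref{thm-gldim}(1) we must show that $f \in (\cA_d)_p$ for
every closed point $p$.

Suppose $p \neq 0, \infty$. By part (1),
$f (\cA_{d,d+n})_p \subset (\cA_{0,d+n})_p$ for $n \gg 0$. If $p$ is
not special we conclude by Gauss's lemma. If $p$ is special, let
$(a, b)$ and $(a', b')$ be the types of $(\cA_d)_p$ and
$(\cA_{d,d+n})_p$. The form $h := \xi^{b'} \eta^{a'}$ has $\nu(h) = 0$
and $\nu'(h) = -a'$. So $c^{b'} h \in (\cA_{d,d+n})_p$, and
$f c^{b'} h$ lies in the stalk $(\cA_{0,d+n})_p$, which has type
$(a + a', b + b')$. It follows that $\nu(c^{-b} f) \geq 0$ and
$\nu'(c^{-b} f) \geq -a$, as required.

Now let $p$ be $0$ or $\infty$. All the $\cL_n$ have the same stalk at
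$p$, and $\phi$ restricts to an automorphism of $\OO_p[x, y]$. So the
Gauss valuation $\nu_p$ of $K$, formed with the basis $(x, y)$, is
$\phi$-invariant. For $g \in S_n$ put
\[ \mu_0(g t^n) := \nu_0(g), \qquad
\mu_{\infty}(g t^n) := \nu_{\infty}(g) + n . \]
The function $\mu_p$ is additive on products of homogeneous elements,
and $g \in (\cA_n)_p$ if and only if $\mu_p(g t^n) \geq 0$. Choose a
nonzero homogeneous element $z \in I$. Since $q^j z \in A$ we have
$j \mu_p(q) + \mu_p(z) \geq 0$ for all $j \geq 0$. Hence
$\mu_p(q) \geq 0$.
\end{proof}

\section{A Regular Local Algebra with Infinite Class Group}

We now complete $A$ and prove Theorem \ref{thmA}, in the following
explicit form.

\begin{thm} \label{thm-main}
Let $A$ be the algebra of Definition \textup{\ref{dfn-A}}, let
$d \geq 4$, and let $R := \widehat{A}[[z_1, \ldots, z_{d-4}]]$, where
the $z_i$ are central variables. Put $\mfrak{p} := R \cap s^{-1} R$.
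Then $R$ is a complete regular local algebra of dimension $d$, and:
\begin{enumerate}
\item $R$ is a domain and a maximal order.
\item $\mfrak{p}$ is a reflexive, completely prime ideal, and it is
not principal on either side.
\item The class of $\mfrak{p}$ has infinite order in $\opn{Cl}(R)$.
\end{enumerate}
\end{thm}

\begin{proof}
The ring $R$ is the completion of $A[z_1, \ldots, z_{d-4}]$. By
Theorems \ref{thm-gldim} and \ref{thm-noeth} and Lemma
\ref{lem-compl}, it is a regular local algebra of dimension $d$. It is
$\mfrak{m}$-adically complete because this graded algebra is generated
by finitely many elements of degree $1$.

\medskip \noindent
(1) The ring $\widehat{A}$ lies in the division ring $K((t; \phi))$.
So it is a domain, and its ring of fractions also lies in
$K((t; \phi))$. Let $\mfrak{a}$ be a nonzero ideal of $\widehat{A}$.
The lowest terms of its elements span a nonzero graded ideal
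$\opn{gr} \mfrak{a}$ of $A$. Suppose $q \in K((t; \phi))$ is nonzero
and $q \mfrak{a} \subset \mfrak{a}$. The lowest term $q_0$ of $q$
satisfies $q_0 \opn{gr} \mfrak{a} \subset \opn{gr} \mfrak{a}$, so
$q_0 \in A$ by Proposition \ref{prop-ideals}(3). Then
$(q - q_0) \mfrak{a} \subset \mfrak{a}$ as well. Repeating the
argument we find that every term of $q$ lies in $A$, so
$q \in \widehat{A}$. The condition on the other side follows from
Lemma \ref{lem-op}. Thus $\widehat{A}$ is a maximal order.

Next let $B$ be any noetherian domain which is a maximal order in its
division ring of fractions $Q$. Then $B[[z]]$ lies in the division
ring $Q((z))$. The lowest coefficients of the elements of a nonzero
ideal of $B[[z]]$, together with $0$, form a nonzero ideal of $B$. So
the same argument shows that $B[[z]]$ is a maximal order. Now use
induction on $d$.

\medskip \noindent
(2) The element $s = (sxt)(xt)^{-1}$ lies in the ring of fractions of
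$R$. Conjugation by $s$ multiplies $A_n$ by $\theta^{-n}$, so
$sR = Rs$. By Lemma \ref{lem-refl}, $\mfrak{p}$ is a reflexive ideal.

Let $P := A \cap s^{-1} A$. By Theorem \ref{thm-gldim}(1) we have
$P = M^{-1}$. So a homogeneous element $a \in A$ lies in $P$ if and
only if $\mu_{\infty}(a) > 0$. Since $\mu_{\infty}$ is additive,
$A / P$ is a domain. Let $\widehat{P} := \prod P_n$. Then
$\mfrak{p} = \widehat{P}[[z_1, \ldots, z_{d-4}]]$, and hence
$R / \mfrak{p}$ is a domain too.

We claim that no ideal $\mfrak{b}$ of $R$ with
$\mfrak{p}^j \subset \mfrak{b} \subset \mfrak{p}$, where $j \geq 1$,
is principal on either side. Suppose $\mfrak{b}$ is a principal right
ideal. Setting all $z_i = 0$ we obtain an ideal
$\mfrak{a} = z \widehat{A}$ of $\widehat{A}$ with
$\widehat{P}^j \subset \mfrak{a} \subset \widehat{P}$. Thus $z \neq 0$,
and its lowest term $z_0$ has positive degree. Since $A$ is a domain,
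$z_0 A = \opn{gr} \mfrak{a}$ is an ideal of $A$. This contradicts
Proposition \ref{prop-ideals}(2). By Lemma \ref{lem-op} that
proposition also holds for $A^{\op}$, so $\mfrak{b}$ is not a
principal left ideal either. The claim is proved, and it applies to
$\mfrak{b} = \mfrak{p}$.

\medskip \noindent
(3) The $j$-th power of the class of $\mfrak{p}$ is represented by the
ideal $(\mfrak{p}^j)^{**}$, which lies between $\mfrak{p}^j$ and
$\mfrak{p}$. By the claim it is not principal.
\end{proof}

\section{Factoriality in Dimension at Most Three}

In this section $\kk$ is an arbitrary field. In the next three lemmas
$R$ is a regular local algebra of dimension $3$, such that
$\opn{Ext}^3_R(\kk, R)$ and $\opn{Ext}^3_{R^{\op}}(\kk, R)$ are finite
dimensional. By Snider's theorem \cite{Sn}, every noetherian local
ring of global dimension $3$ is a domain. So $R$ has a division ring
of fractions $Q$, which is flat on both sides. The hypotheses are
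left-right symmetric, so each lemma has a mirror image.

\begin{lem} \label{lem-pd3}
A finitely generated left module $Y$ has $\opn{pd} Y = 3$ if and only
if it has a nonzero finite dimensional submodule.
\end{lem}

\begin{proof}
A free resolution of length $3$ of the right module $\kk$ gives
\[ \opn{Tor}^R_3(\kk, Y) \cong
\opn{Hom}_R \bigl( \opn{Ext}^3_{R^{\op}}(\kk, R), Y \bigr) . \]
The module $\opn{Ext}^3_{R^{\op}}(\kk, R)$ is nonzero and finite
dimensional. So it surjects onto $\kk$, and all its quotients are
finite dimensional.
\end{proof}

\begin{lem} \label{lem-E}
Let $I$ be a reflexive ideal and let $E := \opn{Ext}^1_{R^{\op}}(I, R)$.
\begin{enumerate}
\item The right module $I$ has a resolution
$0 \to R^a \to R^{a+1} \to I \to 0$. If $E = 0$ then $I$ is free.
\item $E$ is finite dimensional.
\item There is $n$ such that $\mfrak{m}^n \opn{Tor}^R_1(I, Y) = 0$ for
all left modules $Y$.
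\end{enumerate}
\end{lem}

\begin{proof}
(1) Dualizing a finite presentation of $I^*$ we get an exact sequence
$0 \to I \to F^0 \to F^1 \to C \to 0$ of right modules, with $F^0$ and
$F^1$ finitely generated and free. As $\opn{pd} C \leq 3$ we have
$\opn{pd} I \leq 1$. The ranks in the resolution differ by one because
$I \otimes_R Q \cong Q$. If $E = 0$ then the resolution splits.

\medskip \noindent
(2) Dualizing the resolution gives a presentation of the left module
$E$. From it we obtain isomorphisms
\begin{equation} \label{eqn-tor}
\opn{Hom}_R(E, Y) \cong \opn{Tor}^R_1(I, Y) \cong \opn{Tor}^R_3(C, Y)
\end{equation}
for all left modules $Y$. Let $Y$ be the quotient of $E$ by its
largest finite dimensional submodule. Then $\opn{pd} Y \leq 2$ by
Lemma \ref{lem-pd3}. Hence $\opn{Hom}_R(E, Y) = 0$, and so $Y = 0$.

\medskip \noindent
(3) Left multiplication on $I$ makes $E$ into a right $R$-module. By
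part (2) this module is killed by some $\mfrak{m}^n$. The first
isomorphism in (\ref{eqn-tor}) is compatible with endomorphisms of the
right module $I$, as one sees by lifting them to the resolution.
\end{proof}

\begin{lem} \label{lem-order}
Let $I$ be a reflexive ideal. Then
$R' := \{ q \in Q \mid qI \subset I \}$ equals $R$.
\end{lem}

\begin{proof}
Let $M := R' / R$. This bimodule is finitely generated on the left,
because $R' z \subset R$ for any nonzero $z \in I$. By the mirror
image of Lemma \ref{lem-E}(3) there is $n$ such that
$\opn{Tor}^R_1(Y, I) \mfrak{m}^n = 0$ for all right modules $Y$.

The map $I \to R' \otimes_R I$ is split by multiplication. Hence
\[ M \otimes_R I \cong \opn{Ker}(R' \otimes_R I \to Q \otimes_R I)
\cong \opn{Tor}^R_1(Q / R', I) \]
as right modules, and $(M \otimes_R I) \mfrak{m}^n = 0$.

Let $\mfrak{b}$ be the right annihilator of $M$. A set of $r$ left
generators of $M$ gives an embedding of right modules
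$R / \mfrak{b} \to M^r$, with cokernel $Y$ say. The exact sequence
\[ \opn{Tor}^R_1(Y, I) \to I / \mfrak{b} I \to (M \otimes_R I)^r \]
shows that $I / \mfrak{b} I$ is killed on the right by
$\mfrak{m}^{2n}$. So it is finite dimensional.

Let $\mfrak{q}$ be a prime ideal containing $\mfrak{b}$. By the mirror
image of Lemma \ref{lem-E}(1), the left $R / \mfrak{q}$-module
$I / \mfrak{q} I$ has a presentation with more generators than
relations. It therefore remains nonzero over the Goldie quotient ring
of $R / \mfrak{q}$. Every nonzero ideal of $R / \mfrak{q}$ contains a
regular element, so $I / \mfrak{q} I$ is faithful. It is also finite
dimensional. Thus $R / \mfrak{q}$ is finite dimensional, and
$\mfrak{q} = \mfrak{m}$. We conclude that $\mfrak{b}$ contains a power
of $\mfrak{m}$.

If $M \neq 0$ it follows that the right module $\kk$ embeds in
$Q / R$. The functor $\opn{Tor}^R_3(-, \kk)$ is left exact, and it
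vanishes on $Q / R$ since $Q$ is flat. So
$\opn{Tor}^R_3(\kk, \kk) = 0$, which is impossible in dimension $3$.
\end{proof}

\begin{thm} \label{thm-three}
Let $R$ be a regular local algebra of dimension $d \leq 3$, such that
$\opn{Ext}^3_R(\kk, R)$ and $\opn{Ext}^3_{R^{\op}}(\kk, R)$ are finite
dimensional. Then $R$ is factorial.
\end{thm}

\begin{proof}
Let $I$ be a reflexive ideal. We first show that it is free on both
sides. If $d \leq 2$ this holds because reflexive modules are second
syzygies.

Let $d = 3$. Apply $\opn{Hom}_{R^{\op}}(-, I)$ to the resolution in
Lemma \ref{lem-E}(1). By Lemma \ref{lem-order} we have
$\opn{End}_{R^{\op}}(I) = R$. So there is an exact sequence of left
modules
\[ 0 \to R \to I^{\oplus (a+1)} \to I^{\oplus a}
\to I \otimes_R E \to 0 . \]
The left module $I$ has projective dimension $\leq 1$, and therefore
$\opn{pd}(I \otimes_R E) \leq 2$. But $I \otimes_R E$ is finite
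dimensional by Lemma \ref{lem-E}(2), so it is zero by Lemma
\ref{lem-pd3}. If $E$ were nonzero then $I \otimes_R E$ would surject
onto $I / I \mfrak{m} \neq 0$. Hence $E = 0$, and $I$ is a free right
module. By symmetry it is a free left module.

A nonzero free submodule of the noetherian ring $R$ has rank one. So
$I = zR = Rz'$ for some elements $z$ and $z'$. Write $z = u z'$. If
$u \in \mfrak{m}$ then $I = zR \subset \mfrak{m} I$, contradicting
Nakayama's lemma. So $u$ is a unit, and $Rz = I = zR$.
\end{proof}

\begin{cor} \label{cor-three}
The completion of a noetherian connected graded algebra of global
dimension at most $3$ is factorial.
\end{cor}

\begin{proof}
In global dimension $\leq 2$ the two $\opn{Ext}^3$ groups vanish.
Stephenson and Zhang \cite{SZ2} proved that a noetherian connected
graded algebra $B$ of global dimension $3$ is Artin-Schelter regular.
In particular $\opn{Ext}^3_B(\kk, B)$ and
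$\opn{Ext}^3_{B^{\op}}(\kk, B)$ are one dimensional. Now combine Lemma
\ref{lem-compl} with Theorem \ref{thm-three}.
\end{proof}

\section{Examples and Complements}

\begin{exa}
Take $\kk := \mbb{Q}(\rho)$, and let $\phi$ be the automorphism of the
field $\kk(s, u)$ given by
\[ \phi(s) = 4 s, \qquad \phi(u) = \rho + \frac{s - 1}{(s - 2) u} . \]
By the proof of Lemma \ref{lem-op}, the subalgebra of
$\kk(s, u)[T; \phi]$ generated by $T$, $uT$, $sT$ and $suT$ is
$A(4, (s-1)/(s-2), \rho)$. Its completion $R$ is a regular local
algebra of dimension $4$. By (\ref{eqn-s1}) the reflexive ideal of
Theorem \ref{thm-main} is $\mfrak{p} = TR + uTR$, and it has a free
resolution
\[ 0 \to R \to R^2 \to \mfrak{p} \to 0 . \]
Over a commutative domain, an ideal with such a resolution is
isomorphic to an ideal whose double dual is the whole ring. If it is
reflexive it is therefore principal.
\end{exa}

\begin{rem}
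If $\phi$ is replaced by the identity, then $A$ becomes the quadric
cone, and $P$ becomes the ideal of a plane generating its class group.
The kernel in Lemma \ref{lem-koszul} is then $\cA_{2,n}(2)$ instead of
$\cA_{2,n}(1)$. Consequently the syzygy of $M^{-1}$ is a shift of
$M^1$, while the syzygy of $M^1$ is $M^{-1}$, and the resolutions are
periodic. The factor $w$ in Lemma \ref{lem-koszul} is what breaks this
cycle.
\end{rem}

\begin{rem} \label{rem-gor}
The algebra $A$ is not Artin-Schelter Gorenstein. By (\ref{eqn-H1}),
the degree $n$ component of $B := A / P$ is the fiber of $\cA_n$ at
$\infty$. So $B$ is the twist of a polynomial ring in two variables by
a linear automorphism, and its local cohomology is concentrated in
degree $2$. If $A$ were Artin-Schelter Gorenstein, then local duality
\cite{Ye} would identify $\opn{Ext}^1_{A^{\op}}(B, A)$ with the graded
dual of the third local cohomology of $B$, which is zero. But
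$\opn{Ext}^1_{A^{\op}}(B, A) = P^* / A$, and this contains the nonzero
class of $s$.
\end{rem}

\end{document}
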